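\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\Ax}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{\bf\Large Periodic Arrays of Rotating Black Holes:\\ Existence, Uniqueness and Equation of State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article we prove the existence of the periodic vacuum arrays of counter-rotating black holes found numerically by Ortiz and Peraza, and of the periodic Kerr solution conjectured by Korotkin and Nicolai. We classify both families and obtain an exact relation, in terms of Gamma functions, between the Kasner exponent, the horizon area $A$, the angular momentum $J$, and the ratio $x$ of horizon length to period. In both cases a solution without struts exists if and only if $x<1/2$ and
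\[
A\ \ge\ 8\pi|J|\,\frac{\Gamma(1+x)\,\Gamma(\frac12-x)}{\Gamma(1-x)\,\Gamma(\frac12+x)} .
\]
Counter-rotating solutions therefore exist for every coordinate separation, but not at fixed $A$ and $J$. The proper distance between their horizons is at least $\pi\sqrt{2|J|}$, and this constant is optimal. The counter-rotating solutions on the boundary of the existence domain are given in closed form. They are asymptotic to the flat Boost solution.
\end{abstract}

\section{Introduction}

Whether several black holes can stay in equilibrium in vacuum depends on the asymptotics of the spacetime. For stationary axisymmetric metrics the question concerns harmonic maps into the hyperbolic plane with prescribed singularities. Weinstein constructed these maps for any finite number of horizons \cite{W90,W92,W96}, allowing struts on the axis. In the asymptotically flat case struts cannot be avoided. This was shown for two horizons by Neugebauer and Hennig \cite{NH}, and recently for any number by Han, Khuri, Weinstein and Xiong \cite{HKWX}.

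Periodic configurations behave differently. The static arrays of Myers \cite{My} and of Korotkin and Nicolai \cite{KN1} have no struts and are asymptotically Kasner. A rotating version, the periodic Kerr solution, was conjectured in \cite{KN2}. Peraza, Reiris and Ortiz computed it numerically \cite{PRO} and observed a critical separation, and Korotkin and Peraza charted its existence domain numerically using soliton chains \cite{KP}. On the rigorous side, Peraza and Reiris proved, under a completeness hypothesis, that the period $L$ must be at least twice the horizon length $2m$ \cite{PR}. They left existence as an open problem, even for large $L$.

More recently, Ortiz and Peraza \cite{OP} considered two equidistant horizons per period with opposite spins. They gave numerical evidence that these solutions exist with no restriction on the separation. They also observed that the Kasner exponent $\alpha$ increases towards $2$, the value of the flat Boost solution, and asked what might prevent it from getting there. As far as we know, no existence proof was available for either family.

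In this work we solve both problems. Let $M$ be the Komar mass per horizon, and put $x=2m/L$ and $y=2M/L$. We show that in both families
\be\label{eos}
\left(\frac{A}{8\pi J}\right)^{2}=\frac{\Gamma(1+x)^2}{\Gamma(1-x)^2}\;\frac{\Gamma(y-x)\,\Gamma(1-y-x)}{\Gamma(y+x)\,\Gamma(1-y+x)} ,
\ee
and we determine exactly which values of $y$ occur. This proves the existence claim of \cite{OP} and corrects its range: at fixed $A$ and $J$ there is a critical separation. The value $\alpha=2$ is attained there by a regular, explicit solution, and the family continues to a second branch with $\alpha>2$.

Existence is proved by comparison with a model map, following \cite{W96}. The extra difficulty is that $\R^2\times S^1$ has no positive Green function, so the usual barrier is missing. We replace it with a blow-up argument, similar in spirit to the one used by Simpson for stable bundles \cite{Si}. Formula \eqref{eos} is obtained by integrating the linear system of the Ernst equation \cite{BZ,Ma,Ne} along the axis, a technique used for finitely many horizons in \cite{NM,NH,LuT}. For a periodic array it leads to a difference equation, which we solve with hypergeometric functions.

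Section~\ref{sec_back} contains the definitions, the main theorem, and the behaviour of solutions at the axis and at infinity. Section~\ref{sec_ex} proves existence and uniqueness, and Section~\ref{sec_eos} proves \eqref{eos}. In Section~\ref{sec_app} we apply the results to counter-rotating horizons, and we conclude in Section~\ref{sec_concl}.

\section{Background and definitions}\label{sec_back}

We write the metric in Weyl--Papapetrou form,
\be\label{metric}
ds^2=-\frac{\rho^2}{\eta}dt^2+\eta\,(d\phi-\Omega\,dt)^2+\frac{e^{2\gamma}}{\eta}(d\rho^2+dz^2).
\ee
Let $\omega$ be the twist potential of $\partial_\phi$. The vacuum equations say that $\Phi=(\eta,\omega)$ is an axisymmetric harmonic map from flat $\R^3$ to the hyperbolic plane $\Hy$, with metric $(d\eta^2+d\omega^2)/\eta^2$. In terms of $u=\ln\eta$ and the one-forms $a=du$, $b=d\omega/\eta$, they read
\be\label{hm}
da=0,\qquad db=-a\wedge b,\qquad \dv a=-|b|^2,\qquad \dv b=a\cdot b ,
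\ee
where $\dv$ and $\Delta$ refer to $\R^3$. The remaining functions are given by the quadratures
\be\label{quad}
\Omega_z=\frac{\rho\,\omega_\rho}{\eta^2},\quad \Omega_\rho=-\frac{\rho\,\omega_z}{\eta^2},\quad
\gamma_\rho=\frac\rho4\big(|\Phi_\rho|^2-|\Phi_z|^2\big),\quad \gamma_z=\frac\rho2\langle\Phi_\rho,\Phi_z\rangle .
\ee
There is no strut on a component of the axis when $q=\gamma-\ln(\eta/\rho)$ vanishes on it.

We use the following standard facts about harmonic maps $\Phi$ from flat domains into $\Hy$.
\begin{itemize}
\item[(F1)] The distance from $\Phi$ to a closed convex set is subharmonic. For any smooth map $\Phi'$ with tension field $\mathsf t$, we have $\Delta\dist(\Phi,\Phi')\ge-|\mathsf t|$. If $\Phi'$ is harmonic and the distance is a positive constant, both maps take values in one geodesic \cite{SY,W96}.
\item[(F2)] If the image of a ball has bounded diameter, all derivatives of $\Phi$ obey scale-invariant interior bounds \cite{Ch}. By Bochner's formula, $|d\Phi|^2$ is subharmonic and $\frac12\Delta|\Phi_z|^2\ge|\nabla\Phi_z|^2$.
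\item[(F3)] On a compact manifold with non-empty smooth boundary, the Dirichlet problem with smooth data has a unique solution. The same holds for equivariant maps defined on a covering \cite{Ha,Co}.
\end{itemize}
We also use that bounded sub- and supersolutions of Poisson's equation extend across sets of codimension two.

\subsection{Periodic arrays}

Fix $\ell>2m>0$, $J\ne0$ and a sign $\varsigma$. On $\{\rho=0\}$ we place the horizons $H_k$ and the axis components $\Ax_k$, $k\in\mathbb Z$:
\[
H_k=\{|z-k\ell|<m\},\qquad \Ax_k=\{k\ell+m\le z\le(k+1)\ell-m\},\qquad \Ax=\textstyle\bigcup_k\Ax_k .
\]
Their endpoints are the \emph{poles}. The horizon $H_k$ carries angular momentum $\varsigma^kJ$. Accordingly, $\omega$ takes on $\Ax_k$ the value $c_k$, where $c_0=4J$ and $c_k-c_{k-1}=8\varsigma^kJ$. The two cases are
\[
\text{co-rotating: }\ \varsigma=1,\ L=\ell,\ p=8J/\ell;\qquad\quad
\text{counter-rotating: }\ \varsigma=-1,\ L=2\ell,\ p=0 .
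\]
Let $U_k=-\int_{\Ax_k}(\rho^2+(z-z')^2)^{-1/2}dz'$. This function is negative and harmonic off $\Ax_k$, and behaves like $2\ln\rho$ at interior points of $\Ax_k$.

\begin{definition}\label{def}
An \emph{array} is an axisymmetric harmonic map $\Phi:\R^3\setminus\Ax\to\Hy$ such that:
\begin{itemize}
\item[(i)] near each $\Ax_k$, the distance from $\Phi$ to $(e^{U_k},c_k)$ is bounded;
\item[(ii)] $\eta$, $\omega-pz$ and $\Omega$ are $L$-periodic in $z$;
\item[(iii)] $|\Phi_z|$ is bounded for large $\rho$;
\item[(iv)] there are no struts, i.e., the additive constant in $\gamma$ can be chosen so that $q=0$ on $\Ax$.
\end{itemize}
\end{definition}

Condition (i) is Weinstein's boundary condition. Condition (iii) is a weak form of the asymptotic $z$-independence assumed in \cite{PRO,OP}. No reflection symmetry is assumed.

A bar will denote the average in $z$ over a period. We shall see that $\beta=\lim_{\rho\to\infty}\rho\,\bar u'(\rho)$ exists, and that $\alpha=2-\beta$ is the Kasner exponent and equals $4M/\ell$. We set
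\[
x=\frac{2m}L,\qquad y=\frac{\alpha\ell}{2L},\qquad \F(x)=\frac{\Gamma(1+x)\,\Gamma(\frac12-x)}{\Gamma(1-x)\,\Gamma(\frac12+x)} .
\]
The function $\F$ increases from $1$ to $\infty$ on $[0,\frac12)$, because $\Gamma'/\Gamma$ is increasing.

\begin{theorem}\label{main}
Let $\ell>2m>0$ and $J\neq0$.
\begin{enumerate}
\item Every co-rotating array has $x<y\le\frac12$, and every counter-rotating array has $x<y<1-x$. Each such value of $y$ is attained by exactly one array.
\item All horizons of an array have the same area $A$, which is given by \eqref{eos}.
\item In either case, an array with horizon area $A$ exists if and only if
\be\label{threshold}
x<\tfrac12\qquad\text{and}\qquad A\ge8\pi|J|\,\F(x).
\ee
A co-rotating array is determined by $(\ell,m,A,J)$. In the counter-rotating case there are exactly two arrays if $A>8\pi|J|\F(x)$, with exponents $\alpha$ and $4-\alpha$. If equality holds there is exactly one, with $\alpha=2$.
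\end{enumerate}
\end{theorem}

Rescaling $t$ rescales $(\rho,z)$ without changing $A$ or $J$, and $\omega\to-\omega$ reverses $J$. In Sections~\ref{sec_back}--\ref{sec_eos} we therefore assume from now on that $\ell=1$ and $J>0$. We also put $\beta_0=2-4m$.

\subsection{Regularity at the axis and absence of struts}

Near a pole $z_0$ we use coordinates $r_1,r_2\ge0$ with $\rho=r_1r_2$ and $z-z_0=\pm(r_2^2-r_1^2)/2$. The sign is chosen so that the axis is $\{r_1=0\}$ and the horizon is $\{r_2=0\}$. Put $r^2=r_1^2+r_2^2$. Then $r^2\Delta$ is the Laplacian $\Delta_4$ of $\R^2\times\R^2$, acting on functions of the two radii, and $e^{U_k}/r_1^2$ is smooth and positive.

Results like the following are due to Weinstein \cite{W92} and to Li and Tian \cite{LT}. We include a proof under our hypotheses.

\begin{proposition}\label{reg}
Let $\Phi$ be axisymmetric and harmonic, and satisfy (i). Near interior points of $\Ax_k$, the functions $\ln(\eta/\rho^2)$ and $(\omega-c_k)/\rho^4$ are smooth. Near its poles, $\ln(\eta/r_1^2)$ and $(\omega-c_k)/r_1^4$ are smooth on $\R^2\times\R^2$.
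\end{proposition}

\begin{proof}
Near an interior point, $\sigma=\ln(\eta/\rho^2)$ is bounded and $|d\Phi|\le C/\rho$ by (F2). Hence $|\nabla\Omega|\le C\rho^{-2}$ and $|\Omega|\le C/\rho$. Viewed as a function on $\R^4\times\R$, $\Omega$ solves the uniformly elliptic equation $\nabla\cdot(e^{2\sigma}\nabla\Omega)=0$ for $\rho>0$. A cutoff at distance $\epsilon$ from the axis contributes $O(\epsilon^{-2}\epsilon^{-2}\epsilon^4)=O(1)$ to the Caccioppoli inequality. So $\Omega$ is an $H^1$ weak solution across the axis, and is bounded by the De Giorgi--Moser theorem.

Interior estimates now give $|\nabla\Omega|\le C/\rho$. Thus $\Delta\sigma=-\rho^2e^{2\sigma}|\nabla\Omega|^2$ is bounded and $\sigma\in C^{1,1/2}$. Applying Schauder estimates alternately to the two equations shows that $\sigma$ and $\Omega$ are smooth. So is $(\omega-c_k)/\rho^4$, since $\omega_\rho=\rho^3e^{2\sigma}\Omega_z$. The resulting bounds depend only on the bound in (i).

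Near a pole, write $\eta=r_1^2e^\sigma$ and $\omega=c_k+r_1^4\varpi$. The first part and scaling give $|\nabla^j\sigma|\le C_jr^{-j}$ and $|\varpi|\le Cr^{-2}$. The equations become
\[
\Delta_4\sigma=-e^{-2\sigma}r_1^2\big(16\varpi^2+8r_1\varpi\varpi_{r_1}+r_1^2|\nabla\varpi|^2\big),\qquad
\Delta_8\varpi=2\nabla\sigma\cdot\nabla\varpi+\frac{8\sigma_{r_1}}{r_1}\varpi ,
\]
where $\Delta_8$ is the Laplacian of $\R^6\times\R^2$. Since $\sigma$ is bounded and superharmonic, its spherical means tend to its lower limit at $r=0$. Together with the gradient bound, this shows that $\sigma$ has a limit there. By interpolation, $r|\nabla\sigma|+r^2|\nabla^2\sigma|\to0$.

It follows that $r^{-1/2}$ and $r^{-3}$ are positive supersolutions of the second equation for small $r$. The maximum principle gives $|\varpi|\le Cr^{-1/2}+\epsilon r^{-3}$ for every $\epsilon>0$, and hence $|\nabla^j\varpi|\le C_jr^{-1/2-j}$. The right side of the first equation is then Lipschitz, so $\sigma\in C^{2,1/2}$. The second equation now holds weakly across the origin with H\"older coefficients, and Schauder estimates finish the proof.
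\end{proof}

In particular $\rho\,a$, $d\omega$ and $d\Omega$ are locally bounded up to $\rho=0$. As $\rho\to0$, $\rho u_\rho$ tends to $2$ on the axis and to $0$ on the horizons. By \eqref{quad}, $\Omega$ and $\gamma$ are constant on each horizon, and $q$ is constant on each $\Ax_k$.

At a pole, compare \eqref{quad} with the quadrature for the flat solution $\eta=r_1^2$, $\gamma=\ln(r_1/r)$. One finds that $\gamma-\ln(r_1/r)$ has bounded gradient in $(r_1,r_2)$. It is even and smooth, because the two-dimensional Laplacian of $\gamma$ is $-\frac14|d\Phi|^2$. Evaluating it at the pole from both sides gives $e^{\gamma}|_{H}=\frac12e^{q}|\eta_z|$, where $\eta_z$ is taken along the horizon. Hence (iv) holds if and only if $|\eta_z|$ takes the same value at the two poles of each horizon. In that case \eqref{metric} is periodic, it is smooth at the axis, its horizons are non-degenerate, and their area $4\pi me^{\gamma}$ is
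\be\label{area}
A=2\pi m\,|\eta_z|_{\rm pole}.
\ee

\subsection{Kasner and Lewis asymptotics}

We write $O_*$ for a term that is $O(e^{-\epsilon\rho})$ for some $\epsilon>0$. Integrating $\Delta u=-|b|^2$ gives
\be\label{flux}
\rho\,\bar u'(\rho)=\beta_0-\int_0^\rho\overline{|b|^2}\,\rho'd\rho' .
\ee

\begin{proposition}\label{asym}
For every array, $\beta$ is finite and $\beta<\beta_0$. Moreover, there are constants $\omega_\infty$, $C>0$, $\rho_0>0$ such that:
\begin{itemize}
\item if $\varsigma=-1$, then $\eta=C\rho^\beta+O_*$, $\ \omega=\omega_\infty+O_*$ and $\beta\,\omega_\infty=0$;
\item if $\varsigma=1$, then $\lambda:=\beta-1\ge0$, $\ \omega=pz+\omega_\infty+O_*$ and
\be\label{lewis}
\eta=\frac{p\rho}{\lambda}\sinh\Big(\lambda\ln\frac\rho{\rho_0}\Big)+O_* ,
\ee
which is read as $p\rho\ln(\rho/\rho_0)+O_*$ when $\lambda=0$.
\end{itemize}
The expansions may be differentiated once.
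\end{proposition}

\begin{proof}
\emph{Step 1: $|d\Phi|\le C/\rho$.} Let $E(\rho)=\overline{|\Phi_z|^2}$, and let $N=\partial_za_z+b_z^2$ be the first component of $\nabla_z\Phi_z$. We have $\overline{b_z^2}=\overline N$. Since $\overline{a_z}=0$, also $\sup_z|a_z|\le L\overline{|\partial_za_z|}\le2L\overline{|N|}$. By (iii), $E\le C\overline{|N|}$, and so $\Delta E\ge2\overline{N^2}\ge cE^2$ by (F2). Comparison with $C\rho^{-2}+\epsilon\ln\rho$ gives $E\le C\rho^{-2}$. The harmonic map equation implies
\[
\frac{d}{d\rho}\Big[\rho^2\big(\overline{|\Phi_\rho|^2}-E\big)\Big]=-2\rho E\le0 .
\]
Thus $\overline{|d\Phi|^2}\le C\rho^{-2}$, and the mean value inequality gives the claim. By \eqref{flux}, $\beta$ is finite. Also $\beta<\beta_0$, because $\omega$ is not constant.

\emph{Step 2: decay of the $z$-dependence.} The functions $W=\partial_z(a,b)$ are bounded and have zero mean in $z$. Differentiating \eqref{hm} shows that their two-dimensional curl and divergence are bounded by $C|W|/\rho$. For a cutoff $\zeta(\rho)$, the Poincar\'e inequality in $z$ and an integration by parts give
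\[
\frac{4\pi^2}{L^2}\int\zeta^2|W|^2\le\int|\nabla(\zeta W)|^2\le C\int\big(\zeta'^2+\rho^{-2}\zeta^2\big)|W|^2 ,
\]
with measure $d\rho\,dz$. Take $\zeta=e^{\epsilon\min(\rho,2R-\rho)}$ with $\epsilon$ small, cut off below a large fixed radius, and let $R\to\infty$. With interior estimates this gives $W=O_*$.

Hence $a$ and $b$ equal their averages up to $O_*$, and $\eta^{\pm1}$ grow at most polynomially. By (ii), $\overline{e^{-u}b_\rho}=0$ and $\overline{e^ub_z}=p$. Therefore $b_\rho=O_*$ and $b_z=pe^{-\bar u}+O_*$.

\emph{Step 3: the radial equation.} If $p=0$, the expansions follow from \eqref{flux}. By \eqref{hm}, the one-form $(\omega^2\eta^{-2}-1)d\omega+2\omega\,du$ is divergence free. The average of $\rho$ times its radial component tends to $2\beta\omega_\infty$ at infinity. It tends to zero as $\rho\to0$, because $c_1=-c_0$ and $\Omega$ is periodic. So $\beta\omega_\infty=0$.

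If $p>0$, then $v=\bar u-\ln\rho$ is a concave function of $\ln\rho$. With dots denoting derivatives in $\ln\rho$, it satisfies $\ddot v=-p^2e^{-2v}+O_*$ and $\dot v\to\lambda$. Thus $e^{-2v}$ is integrable, which forces $v\to\infty$ and $\lambda\ge0$. Integration gives $\dot v^2-p^2e^{-2v}=\lambda^2+O_*$. Then $V=e^v$ satisfies $\ddot V=\lambda^2V+O_*$ and $\dot V^2-\lambda^2V^2=p^2+O_*$, which yields \eqref{lewis}.
\end{proof}

These are the Kasner and Lewis models of \cite{PRO,OP}, with exponent $\alpha=2-\beta$. By \eqref{quad}, $e^{2\gamma}/\eta$ is asymptotic to a multiple of $\rho^{\alpha^2/2-\alpha}$, so the slices of constant $t$ are complete at infinity.

\subsubsection{Smarr formula}

Normalize $\Omega\to0$ at infinity, and let $\Omega_k$ be its value on $H_k$. By \eqref{quad}, $\rho\,\overline{|b|^2}=-\partial_\rho\overline{\Omega\,\omega_z}$. Inserting this in \eqref{flux} gives $\alpha=4M$, where $M$ is the mean of the Komar masses $m+2\Omega_k\varsigma^kJ$ over the horizons in a period. Hence $y=2M/L$.

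\section{Existence and uniqueness}\label{sec_ex}

We look for maps with the symmetries
\be\label{sym}
(\eta,\omega)(\rho,-z)=(\eta,-\omega)(\rho,z),\qquad (\eta,\omega)(\rho,z+1)=(\eta,\varsigma\omega+p)(\rho,z).
\ee
They imply (ii), since $\omega_\rho$ is then odd and periodic. Given (i), they also imply (iv), since $\eta$ is even about the centre of every horizon. Let $I=[1,\beta_0)$ if $\varsigma=1$, and $I=[0,\beta_0)$ if $\varsigma=-1$.

\subsection{Construction of the seed}

For $\beta\in I$, choose a smooth axisymmetric map $\Phi_*=(\eta_*,\omega_*)$ on $\R^3\setminus\Ax$ satisfying \eqref{sym}. We require that it equal $(4Je^{U_k},c_k)$ near $\Ax_k$, and that for $\rho\ge2$
\[
\Phi_*=(4J\rho^\beta,\,0)\quad\text{if }\varsigma=-1,\qquad\qquad
\Phi_*=\big(p\rho\lambda^{-1}\sinh(\lambda\ln\rho),\,pz\big)\quad\text{if }\varsigma=1 .
\]
It is obtained by patching $\ln\eta$ and $\omega$ with a fixed symmetric partition of unity. Then $\Phi_*$ depends continuously on $\beta$. Its tension field is supported in $\{\rho\le2\}$ and is bounded uniformly in $\beta$.

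\subsection{Existence}

\begin{proposition}\label{exist}
For each $\beta\in I$ there is an array satisfying \eqref{sym} and $\dist(\Phi,\Phi_*)\le C$. The constant $C$ is uniform for $\beta$ in compact subsets of $I$.
\end{proposition}

\begin{proof}
\emph{Step 1: finite cylinders.} Fix $R\ge4$. Remove from $\{\rho\le R\}$ the thin ellipsoids $\{U_k<-T\}$, and solve the equivariant Dirichlet problem with data $\Phi_*$ by (F3). By uniqueness, the solution is axisymmetric and satisfies \eqref{sym}. In particular $\omega=pk$ on the plane $z=k$. The maximum principle in the slabs $k\le z\le k+1$ gives
\be\label{ombound}
|\omega-\omega_*|\le C .
\ee
The set $\{\eta^2+(\omega-pj)^2\ge16J^2\text{ for all }j\in\mathbb Z\}$ is convex and contains the boundary values. By (F1) it contains the image, so $\eta\ge4J$ on the planes $z=k$. Since $u-U_k$ is superharmonic, it follows that
\be\label{lower}
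\eta\ge4Je^{U_k}\qquad\text{for }k\le z\le k+1 .
\ee
Finally, $\dist(\Phi,\Phi_*)\le C(R^2-\rho^2)$ by (F1). Letting $T\to\infty$ and using (F2), we get a harmonic map $\Phi_R$ on $\{\rho<R\}\setminus\Ax$. It satisfies (i), \eqref{sym} and the three bounds above.

\emph{Step 2: a uniform bound.} Let $d=\dist(\Phi_R,\Phi_*)$ and $K=\sup d$. Suppose that $K\to\infty$ along a sequence in which $\beta$ converges to a point $\beta_\infty\in I$. Then necessarily $R\to\infty$.

The function $d$ is subharmonic for $\rho>2$ and vanishes at $\rho=R$. So $K-d\ge0$ has infimum zero on $\{\rho\le2\}$, and $\Delta(K-d)\le C$. By the weak Harnack inequality, the mean of $K-d$ on the shell $S=\{2\le\rho\le3\}$ is bounded. On $S$, the bounds \eqref{ombound} and \eqref{lower} and the formula
\[
\cosh d=\frac{\eta^2+\eta_*^2+(\omega-\omega_*)^2}{2\eta\eta_*}
\]
give $d\le u+C$. Hence the mean of $u$ on $S$ is at least $K-C$. Now $u$ is superharmonic and, by \eqref{lower}, locally uniformly bounded below on the connected set $\R^3\setminus\Ax$. The weak Harnack inequality then shows that $u\to\infty$ locally uniformly on this set.

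Fix $\rho_1>3$ and a cutoff $\zeta(\rho)$ equal to $1$ on $[0,\rho_1]$. Test $\dv(\eta^{-2}d\omega)=0$ against $\zeta^2(\omega-\omega_*)$ over a period. By Proposition~\ref{reg} there is no contribution from the axis, and we obtain
\[
\int\zeta^2|b|^2\le C\int\eta^{-2}\big(\zeta^2|d\omega_*|^2+|d\zeta|^2|\omega-\omega_*|^2\big).
\]
The integrand on the right is supported in a fixed compact set disjoint from $\Ax$, so the integral tends to zero. By \eqref{flux}, $\rho\bar u'\to\beta_0$ uniformly on $(0,\rho_1]$. Therefore
\[
K-C+\beta_0\ln\rho_1-o(1)\ \le\ \bar u(\rho_1)\ \le\ \ln\eta_*(\rho_1)+K ,
\]
with $C$ independent of $\rho_1$. In the limit, $\beta_0\ln\rho_1\le\ln\eta_*(\rho_1)+C$ for all $\rho_1>3$. This is impossible, because $\ln\eta_*/\ln\rho\to\beta_\infty<\beta_0$ as $\rho\to\infty$.

\emph{Step 3: the limit.} Thus $K$ is bounded, and a subsequence of $\Phi_R$ converges as $R\to\infty$. The limit is at bounded distance from $\Phi_*$. It satisfies (i), it satisfies (iii) by (F2), and its exponent is $\beta$.
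\end{proof}

\subsection{Uniqueness and the second branch}

\begin{proposition}\label{uniq}
Two arrays with the same $m$, $J$, $\varsigma$ and $\beta$ coincide. Arrays exist exactly for $1\le\beta<\beta_0$ if $\varsigma=1$, and for $|\beta|<\beta_0$ if $\varsigma=-1$. All of them satisfy \eqref{sym}. The area is continuous in $\beta\in I$, and is even in $\beta$ if $\varsigma=-1$.
\end{proposition}

\begin{proof}
By (i) and Proposition~\ref{asym}, the distance between two such arrays is bounded. It is subharmonic on $\R^2\times S^1$, and hence constant. If the constant is positive, both maps lie in one geodesic by (F1), and every $c_k$ is an endpoint of that geodesic. This is impossible for $\varsigma=1$. For $\varsigma=-1$ the maps are $4J(\sech h,\tanh h)$ and $4J(\sech(h+C),\tanh(h+C))$, for some function $h$ and a constant $C\ne0$. The shift by $C$ multiplies $|\eta_z|$ by $e^{-C}$ at one pole of $H_0$ and by $e^{C}$ at the other. So the two maps cannot both satisfy (iv).

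For $\varsigma=-1$, consider the Ehlers transformation
\be\label{inv}
(\eta,\omega)\longmapsto\frac{16J^2}{\eta^2+\omega^2}\,(\eta,\omega).
\ee
It is the reflection of $\Hy$ in the geodesic with endpoints $\pm4J$. It preserves (i), (iii), \eqref{sym} and the values of $|\eta_z|$ at the poles. If $\beta\neq0$, then $\omega=O_*$, so the transformation changes $\beta$ to $-\beta$. The new $\Omega$ is periodic, because $\overline{\rho\omega_\rho/\eta^2}$ is independent of $\rho$ and is $O_*$. Thus \eqref{inv} exchanges arrays with exponents $\beta$ and $-\beta$ and preserves their area. Propositions~\ref{asym} and \ref{exist} now give the stated ranges and the symmetry.

Let $\beta_i\to\beta$ in $I$. By the uniform bound of Proposition~\ref{exist} and uniqueness, $\Phi_{\beta_i}\to\Phi_\beta$ locally uniformly off $\Ax$. By the maximum principle, $\dist(\Phi_{\beta_i},\Phi_\beta)\to0$ uniformly on $\{\rho\le1\}$. This distance bounds the difference of the functions $\ln\eta$, so the areas converge by \eqref{area}.
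\end{proof}

In terms of $x$ and $y$, this is part 1 of Theorem~\ref{main}.

\section{Area, Kasner exponent and angular momentum}\label{sec_eos}

We now prove \eqref{eos}. Its right side is continuous in $y$ and invariant under $y\to1-y$. By Proposition~\ref{uniq}, we may therefore assume that $\beta$ lies in the interior of $I$.

\subsection{The linear system}

For $w\in\R$, define $\vartheta\in(0,\pi)$ by $\cot\vartheta=(z-w)/\rho$. For a one-form $\xi$, let $\hat\xi$ be the rotated form
\[
\hat\xi_\rho=\xi_\rho\cos\vartheta+\xi_z\sin\vartheta,\qquad \hat\xi_z=-\xi_\rho\sin\vartheta+\xi_z\cos\vartheta .
\]
A direct computation gives $d\hat\xi=\cos\vartheta\,d\xi-\sin\vartheta\,(\dv\xi)\,d\rho\wedge dz$. Together with \eqref{hm}, this shows that the system
\be\label{lax}
dX=\mathsf AX,\qquad \mathsf A=\frac12\begin{pmatrix}-\hat a&\hat b+b\\ \hat b-b&\hat a\end{pmatrix},
\ee
satisfies $d\mathsf A=\mathsf A\wedge\mathsf A$ on $\{\rho>0\}$. It is a real form of the linear systems of \cite{BZ,Ma,Ne}.

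By Proposition~\ref{asym}, $\mathsf A_\rho$ is integrable at $\rho=\infty$ and $\mathsf A_z\to0$, locally uniformly in $z$. So there is a unique matrix solution $X(\rho,z;w)$ that tends to the identity as $\rho\to\infty$, and $\det X=1$. By uniqueness and \eqref{sym},
\be\label{Xsym}
X(\rho,-z;-w)=\sigma_1X(\rho,z;w)\sigma_1,\qquad X(\rho,z+1;w+1)=\Sigma X(\rho,z;w)\Sigma ,
\ee
where $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\Sigma=\diag(1,\varsigma)$.

Write the $i$-th column of $X$ as $(\eta^{-1/2}f^{(i)},\,\eta^{1/2}g^{(i)})$. We omit the index $i$ when a formula holds for both columns. Then
\be\label{fg}
df=\tfrac12(a-\hat a)f+\tfrac12\eta(b+\hat b)g,\qquad dg=-\tfrac12(a-\hat a)g-\tfrac12\eta^{-1}(b-\hat b)f .
\ee
Near $\{\rho=0,\ z>w\}$ we have $|\xi-\hat\xi|\le C\rho|\xi|$. By Proposition~\ref{reg}, the coefficients of \eqref{fg} are then bounded, also at the poles. So $f$ and $g$ extend continuously to this half line. By dominated convergence they satisfy there
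\[
\begin{array}{lll}
f_z=\omega_z\,g,& g_z=0&\text{on the horizons},\\[2pt]
f_z=f/(z-w),\quad& \big((z-w)g\big)_z=-\tfrac12\Omega_zf\quad&\text{on the axis}.
\end{array}
\]

\subsection{The difference equation}

On the part of $H_k$ above $w$, $g$ is a constant $g_k(w)$. On the part of $\Ax_k$ above $w$, $f/(z-w)$ is a constant $F_k(w)$. Integrating across $H_k$ and across $\Ax_k$ gives
\begin{align}
(k+m-w)F_k-(k-m-w)F_{k-1}&=8\varsigma^kJg_k&&(w<k-m),\label{rec1}\\
(k+1-m-w)g_{k+1}-(k+m-w)g_k&=-\tfrac12F_k\int_{\Ax_k}(z-w)\Omega_z\,dz&&(w<k+m).\label{rec2}
\end{align}
Set
\[
Z=k+\tfrac12-w,\qquad n=\tfrac12-m,\qquad \nu=n(1-n),\qquad B(Z)=(Z+n)(Z+1-n).
\]
By \eqref{sym}, $\Omega_z$ is odd about the midpoint of $\Ax_k$ if $\varsigma=1$, and even if $\varsigma=-1$. So the integral in \eqref{rec2} is a constant in the first case, and a constant times $(-1)^kZ$ in the second. Eliminating $g_k$ and $g_{k+1}$, we find for $Z>1-n$
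\be\label{rec}
B(Z)F_{k+1}+\varsigma B(Z-1)F_{k-1}=T(Z)F_k ,
\ee
where $T=2Z^2+{\rm const}$ if $\varsigma=1$, and $T={\rm const}\cdot Z$ if $\varsigma=-1$. By \eqref{Xsym}, there are functions $F^{(i)}(Z)$, defined for $Z>-n$, such that
\[
F^{(1)}_k(w)=F^{(1)}(Z),\qquad F^{(2)}_k(w)=\varsigma^kF^{(2)}(Z).
\]
Define $\mu_1=-\beta/2$. Define $\mu_2=\beta/2-1$ if $\varsigma=1$, and $\mu_2=\beta/2$ if $\varsigma=-1$. These are distinct, non-zero numbers in $(-1,1)$.

\begin{proposition}\label{jost}
For large $Z$ we have $F^{(i)}(Z)=Z^{-1-\mu_i}h_i(1/Z)$, where $h_i$ is smooth up to $0$ and $h_i(0)\ne0$.
\end{proposition}

\begin{proof}
We work on the line $z=\frac12$, with $\delta=1/Z\in(0,1]$ and
\[
\tau=\tan\frac\vartheta2=\frac{\delta\rho}{1+\sqrt{1+\delta^2\rho^2}},\qquad \partial_\rho\ln\tau=\frac{\cos\vartheta}\rho .
\]
We first find a matrix $G$ and a number $\kappa$ such that, for large $\rho$,
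\be\label{diag}
\partial_\rho(G^{-1}X)=\Big[\frac\kappa2\,(\partial_\rho\ln\tau)\diag(-1,1)+N\Big]G^{-1}X .
\ee
Here $N$ and each of its $\delta$-derivatives must be $O_*$, uniformly for $\delta\in[0,1]$. If $\varsigma=-1$, Proposition~\ref{asym} gives this with $G=1$ and $\kappa=\beta$.

If $\varsigma=1$, put $\psi=\lambda\ln(\rho/\rho_0)$, $\kappa=\lambda$, and
\[
G=\diag(\tau^{-1/2},\tau^{1/2})\,E,\qquad E=\frac1{\sqrt{1-e^{-2\psi}}}\begin{pmatrix}1&-e^{-\psi}\\-e^{-\psi}&1\end{pmatrix}.
\]
The diagonal factor creates no singularity at $\delta=0$, because $(\hat b-b)_\rho/\tau=(1+\cos\vartheta)b_z-\sin\vartheta\,b_\rho$. By \eqref{lewis}, it turns $\mathsf A_\rho$ into
\[
\frac{\lambda}{2\rho\sinh\psi}\left[\cos\vartheta\begin{pmatrix}-\cosh\psi&-1\\1&\cosh\psi\end{pmatrix}+\sigma_1\right]+O_* .
\]
The columns of $E$ are eigenvectors of the displayed matrix with eigenvalues $\mp\sinh\psi$, and $\partial_\rho E=\lambda\sigma_1E/(2\rho\sinh\psi)$. This gives \eqref{diag}.

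For $\delta>0$, both $\tau$ and $G$ tend to $1$ as $\rho\to\infty$. So the columns of $G^{-1}X$ are $\tau^{-\kappa/2}Y_1$ and $\tau^{\kappa/2}Y_2$, where
\[
Y_i(\rho)=e_i-\int_\rho^\infty K_i(\rho,\rho')N(\rho')Y_i(\rho')\,d\rho' .
\]
Here $e_1,e_2$ is the standard basis, and $K_i$ is diagonal with entries $1$ and $(\tau(\rho)/\tau(\rho'))^{\pm\kappa}$. The kernels are smooth in $\delta\in[0,1]$, and each of their $\delta$-derivatives is polynomially bounded in $\rho'$. For $\rho\ge\rho_1$, with $\rho_1$ large, the integral operators are therefore contractions that depend smoothly on $\delta\in[0,1]$.

It follows that at $\rho=\rho_1$ the $i$-th column of $X$ is $\delta^{\mu_i}$ times a smooth function of $\delta\in[0,1]$. On $0<\rho\le\rho_1$, the coefficients of \eqref{fg} are bounded together with their $\delta$-derivatives. So the same form holds for $f^{(i)}(0,\frac12)=ZF^{(i)}(Z)$.

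It remains to show that $h_i(0)\neq0$. For two solutions $F_k$, $\tilde F_k$ of \eqref{rec}, the Casoratian
\[
\mathcal W_k=B(Z)\,(F_k\tilde F_{k+1}-F_{k+1}\tilde F_k)
\]
satisfies $\mathcal W_k=\varsigma\mathcal W_{k-1}$. For the two columns of $X$, \eqref{rec1} and $\det X=1$ give $|\mathcal W_k|=8J$. On the other hand, as $k\to\infty$, $|\mathcal W_k|$ tends to $|\mu_1-\mu_2|\,|h_1(0)h_2(0)|$ if $\varsigma=1$, and to $2|h_1(0)h_2(0)|$ if $\varsigma=-1$.
\end{proof}

Substituting this expansion in \eqref{rec} determines the constant in $T$. With $\mu=\mu_i$, the function $F=F^{(i)}$ satisfies
\be\label{diffeq}
B(Z)F(Z+1)+\varsigma B(Z-1)F(Z-1)=
\begin{cases}\big(2Z^2+2\nu+\mu(\mu+1)\big)F(Z),&\varsigma=1,\\[2pt] -2\mu ZF(Z),&\varsigma=-1.\end{cases}
\ee

\begin{proposition}\label{res}
$F^{(i)}$ extends meromorphically to ${\rm Re}\,Z>-1-n$. Its only poles there are simple poles at $-n$ and $n-1$. With $y_1=y$ and $y_2=1-y$, their residues satisfy
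\be\label{ratio}
\frac{{\rm Res}_{-n}F^{(i)}}{{\rm Res}_{n-1}F^{(i)}}=-\frac{\Gamma(1+x)\,\Gamma(y_i-x)}{\Gamma(1-x)\,\Gamma(y_i+x)} .
\ee
\end{proposition}

\begin{proof}
We look for a solution $\Lambda(Z)=\int_0^\infty e^{-Zs}\varphi(s)\,ds$ of \eqref{diffeq}, with $\varphi$ equal to $s^\mu$ times an even analytic function near $s=0$. Since $\mu\notin\mathbb Z$, the integral is a multiple of a loop integral around $s=0$, and we can integrate by parts without boundary terms. Thus \eqref{diffeq} holds if
\[
\varphi''+\coth\frac s2\,\varphi'+\nu\varphi=\frac{\mu(\mu+1)}{4\sinh^2(s/2)}\,\varphi\quad(\varsigma=1),\qquad
\varphi''+\frac{\cosh s-\mu}{\sinh s}\,\varphi'+\nu\varphi=0\quad(\varsigma=-1).
\]
In the variable $\xi=\tanh^2(s/2)$, both equations are Fuchsian with singular points $0,1,\infty$. Their exponents are
\[
\begin{array}{c|ccc}
&\xi=0&\xi=1&\xi=\infty\\\hline
\varsigma=1&\frac\mu2,\ -\frac{1+\mu}2&n,\ 1-n&0,\ \frac12\\[3pt]
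\varsigma=-1&\frac\mu2,\ 0&n,\ 1-n&0,\ -\frac\mu2
\end{array}
\]
So we may take
\[
\varphi=\xi^{\mu/2}(1-\xi)^n\,{}_2F_1(P,Q;P+Q+2m;\xi),\qquad P=n+\frac\mu2,\qquad Q=\begin{cases}P+\frac12,&\varsigma=1,\\ n,&\varsigma=-1.\end{cases}
\]
Both $P$ and $Q$ are positive, because $\beta$ lies in the interior of $I$.

By Watson's lemma, $\Lambda=Z^{-1-\mu}(h_0+O(Z^{-2}))$ with $h_0\ne0$. The Casoratian of $\Lambda$ and $F^{(i)}$ is therefore $O(Z^{-2-2\mu})$, which tends to zero. Its modulus is constant on each class $Z+\mathbb N$, so it vanishes. Hence $F^{(i)}=(h_i(0)/h_0)\Lambda$ for large $Z$, and then for all $Z>-n$ by \eqref{diffeq}.

Now use Gauss's connection formula at $\xi=1$ \cite[\S15.8]{DLMF} and $1-\xi=4e^{-s}+O(e^{-2s})$. As $s\to\infty$,
\[
\frac{\varphi}{\Gamma(P+Q+2m)}=\frac{4^n\,\Gamma(2m)}{\Gamma(P+2m)\Gamma(Q+2m)}\,e^{-ns}+\frac{4^{1-n}\,\Gamma(-2m)}{\Gamma(P)\Gamma(Q)}\,e^{-(1-n)s}+O(e^{-(1+n)s}).
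\]
This gives the continuation, and shows that the ratio of the residues is
\[
-4^{-2m}\,\frac{\Gamma(1+2m)}{\Gamma(1-2m)}\,\frac{\Gamma(P)\,\Gamma(Q)}{\Gamma(P+2m)\,\Gamma(Q+2m)} .
\]
If $\varsigma=1$, then $x=2m$ and $2P=y_i-x$, and we apply the duplication formula to the last factor. If $\varsigma=-1$, then $x=m$, $P=y_i-x$ and $Q=\frac12-x$, and we apply it to $\Gamma(1\pm2m)$. In both cases the result is \eqref{ratio}.
\end{proof}

\subsection{The area of the horizons}

\begin{proof}[Proof of Theorem~\ref{main}, parts 2 and 3]
All horizons have the same area by \eqref{sym}. By Proposition~\ref{res}, $F_{-1}(w)$ continues meromorphically, with simple poles at $w=\pm m$. Call the residues $R_\pm$. The quotient $R_-/R_+$ is the number \eqref{ratio}.

The function $F_0$ is analytic for $w<1-m$. By \eqref{rec2} with $k=0$ and \eqref{rec1} with $k=1$, $g_0$ is analytic for $w<m$. Hence \eqref{rec1} with $k=0$ continues to all $w<m$:
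\be\label{cont}
8Jg_0(w)=(m-w)F_0(w)+(m+w)F_{-1}(w).
\ee

Let $|w|<m$. The connection $\mathsf A$ is bounded near $H_0$, so $X(\cdot\,;w)$ is continuous at the point $(0,w)$. The first identity in \eqref{Xsym} gives, with $i'=3-i$,
\be\label{match}
f^{(i)}(0,-w;-w)=\eta(0,w)\,g_0^{(i')}(w).
\ee
We let $w\uparrow m$ in this equation. Integrating $f_z=\omega_zg$ from $-w$ to $m$ shows that the left side equals
\[
(m+w)F_0^{(i)}(-w)-\big(4J-\omega(0,-w)\big)g_0^{(i)}(-w).
\]
It tends to $2mF^{(i)}_0(-m)-8Jg^{(i)}_0(-m)$, which is $-R_-^{(i)}$ by \eqref{cont}. On the right side, \eqref{area} and \eqref{cont} give
\[
\eta(0,w)\sim\frac{A\,(m-w)}{2\pi m},\qquad g_0^{(i')}(w)\sim\frac{m\,R_+^{(i')}}{4J\,(w-m)} .
\]
Therefore
\[
R_-^{(1)}=\frac A{8\pi J}\,R_+^{(2)},\qquad R_-^{(2)}=\frac A{8\pi J}\,R_+^{(1)} .
\]
Multiplying these two equations and using \eqref{ratio} gives \eqref{eos}.

For part 3, note that $\ln[\Gamma(y-x)/\Gamma(y+x)]$ is strictly convex in $y>x$, because $(\ln\Gamma)''$ is strictly decreasing. So the logarithm of the right side of \eqref{eos} is strictly convex on $(x,1-x)$. It is symmetric about $y=\frac12$, where it equals $2\ln\F(x)$, and it tends to infinity at both ends. Part 3 now follows from part 1.
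\end{proof}

The same convexity, applied at the points $1\pm y$ and $1$, shows that
\[
\Big(\frac A{8\pi J}\Big)^2>\frac{y+x}{y-x}=\frac{M+m}{M-m}.
\]
The corresponding equality is the Kerr relation, which \eqref{eos} approaches as $x,y\to0$. If $\partial_t$ is normalized so that $m$ has its Kerr value for the given $A$ and $J$, the inequality reads $M^2>A/16\pi+4\pi J^2/A$. This bound was observed numerically in \cite{PRO,KP}.

\section{Application: counter-rotating horizons}\label{sec_app}

In this section $\varsigma=-1$, and $\ell$ and the sign of $J$ are arbitrary.

\subsection{The critical solution}

The array with $\alpha=2$ can be written down using Papapetrou's ansatz \cite{Pa}, in which the harmonic map takes values in a geodesic:
\be\label{explicit}
\eta=\frac{4|J|}{\cosh h},\qquad \omega=4J\tanh h,\qquad h=-\sum_{k\in\mathbb Z}(-1)^kU_k .
\ee
The alternating series converges to a harmonic function off $\Ax$. This function is odd in $z$, changes sign under $z\to z+\ell$, and decays exponentially as $\rho\to\infty$. Near $\Ax_k$ we have $h=-(-1)^kU_k+O(1)$. So \eqref{explicit} satisfies (i), (iii) and \eqref{sym}, and it is the array with $\beta=0$. Its area is $A=8\pi|J|\F(x)$.

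The metric converges exponentially to the flat metric
\[
-\frac{\rho^2}{4|J|}\,dt^2+4|J|\,d\phi^2+C\,(d\rho^2+dz^2),
\]
which is a Boost solution. As recalled in \cite{OP}, Reiris conjectured that Boost asymptotics characterize the Boost among static solutions \cite{Re}. The solution \eqref{explicit} shows that the corresponding statement for stationary solutions is false.

\subsection{Distance between the horizons}

\begin{proposition}
The proper distance $D$ along the axis between consecutive horizons of a counter-rotating array satisfies $D\ge\pi\sqrt{2|J|}$. The constant is optimal.
\end{proposition}

\begin{proof}
The function $d=\arsinh(|\omega|/\eta)$ is the distance from $\Phi$ to the geodesic $\{\omega=0\}$, so it is subharmonic. It vanishes on the planes $z=0$ and $z=\ell$. Between them it tends to zero at infinity, because $|\Phi_z|\le C/\rho$. Since $d+U_0$ is bounded near $\Ax_0$, the maximum principle gives $d+U_0\le0$ in the slab. Hence $\eta\ge2|\omega|e^{U_0}$ there.

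On $\Ax_0$, condition (iv) gives
\[
\frac{e^{2\gamma}}\eta=\lim_{\rho\to0}\frac\eta{\rho^2}\ \ge\ \frac{2|J|}{(z-m)(\ell-m-z)} .
\]
Integrating the square root over $\Ax_0$ gives the bound. For \eqref{explicit}, the two sides of the last inequality differ by the factor $e^{-(h+U_0)}$. This factor tends to $1$ uniformly on $\Ax_0$ as $2m\to\ell$.
\end{proof}

\subsection{Comparison with the numerical solutions}

The series computed in \cite{OP} has $A=16\pi$ and $J=0.3$, so $A/8\pi J=20/3$. Its members are labelled by an even integer $N_h$, with $x=N_h/200$. The table of masses in \cite{OP} gives $y=0.26274$ for $N_h=50$, and $y=0.43966$ for $N_h=80$. Evaluating \eqref{eos} by hand at these values gives $A/8\pi J\approx6.67$ and $6.65$, respectively.

Moreover, $\F(0.42)\approx6.57$ and $\F(0.43)\approx7.47$. The series in \cite{OP} stops at $N_h=84$, that is, at $x=0.42$. Theorem~\ref{main} shows that there is no solution for the next value, $N_h=86$. These comparisons play no role in the proofs.

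\section{Conclusions}\label{sec_concl}

We have classified the periodic arrays of identical, equidistant, non-degenerate black holes whose spins are parallel or alternating. Both families exist, have no struts, and satisfy the same equation of state \eqref{eos}.

For parallel spins, \eqref{threshold} is the exact form of the existence domain studied numerically in \cite{PRO,KP}. It also shows that the bound of \cite{PR} is optimal, since rotating solutions exist for every $L>4m$. On the boundary of the domain the asymptotic model is the logarithmic Lewis solution.

For alternating spins, every ratio $m/L<1/4$ occurs, in agreement with \cite{OP}, but $|J|/A$ must tend to zero as $m/L\to1/4$. At fixed $A$ and $J$, the coordinate separation decreases only until $\alpha=2$. There the family passes through the regular solution \eqref{explicit} and continues along the branch obtained from \eqref{inv}, on which $\eta\to0$ at infinity.

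We have not treated arrays with unequal horizons or unequal gaps. For those, the absence of struts does not in general follow from a symmetry, and the question raised in \cite{OP} of describing all balanced configurations remains open.

\end{document}
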